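\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nonlinear Modulational Instability and Escape Times for Bounded Perturbations of Periodic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic traveling waves of KdV type equations under perturbations $\delta\phi$, where $\phi$ is any smooth function that is bounded with all its derivatives. If $\phi$ grows exponentially under the linearized flow, at any rate, then on some interval of one period the solution moves a distance of order one from all translates of the wave. For every $\phi$ we find the limit of the escape time divided by $|\ln\delta|$. For the generalized KdV equation, its higher order versions, and fractional equations whose order $m$ is greater than one or irrational, every nonzero compactly supported $\phi$ destabilizes a linearly modulationally unstable wave at the maximal rate. The proof combines a quantitative exponential dichotomy, which needs no spectral gap, with uniformly local energy estimates and a sliding barrier.
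\end{abstract}

\section{Introduction}

Periodic wave trains in dispersive media are often unstable to perturbations whose period differs from their own. Since the work of Benjamin and Feir \cite{BF}, this modulational instability has been established at the linear level for many models; see \cite{BJ,HJ,J} and the survey \cite{BHJ}. One expects that a small disturbance of such a wave grows until the profile is visibly deformed. In this paper we determine which disturbances do so in logarithmic time, and how long they take.

We consider equations of KdV type,
\[
\partial_tu+\partial_x(\mathcal Mu+f(u))=0,
\]
where $f\in C^\infty(\R,\R)$ and $\mathcal M$ is the Fourier multiplier with symbol $\alpha(\xi)$. Let $u_c(x-ct)$ be a smooth $2\pi$-periodic traveling wave. It is a steady solution of
\begin{equation}\label{eq}
\partial_tU+\partial_x(\mathcal MU+g(U))=0,\qquad g(U)=f(U)-cU.
\end{equation}
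Put $a=g'(u_c)$ and $\omega(\xi)=\xi\alpha(\xi)$. Our assumptions are the following.

\medskip
(A1) $\alpha$ is real and even, and $\omega$ is locally Lipschitz with $|\omega'(\xi)|\le C(1+|\xi|)^M$ for some integer $M\ge0$.

(A2) $\displaystyle\liminf_{|\xi|\to\infty}\,\min_x|\alpha(\xi)+a(x)|>0$.
\medskip

\noindent Condition (A2) is automatic if $|\alpha(\xi)|\to\infty$. If $\alpha(\xi)\to0$, as for the Whitham equation, it says that $f'(u_c)$ never equals $c$.

The perturbation $v=U-u_c$ satisfies
\begin{equation}\label{pert}
\partial_tv=Av-\partial_xN(v),\qquad A=-\partial_xL,\qquad L=\mathcal M+a,
\end{equation}
where $N(v)=f(u_c+v)-f(u_c)-f'(u_c)v$. The Bloch operators $A_k=e^{-ikx}Ae^{ikx}$ act on functions on $\T=\R/2\pi\Z$.

\begin{definition}
Let $\lambda_0$ be the supremum of $0$ and of the real parts of the eigenvalues of $A_k$ in $L^2(\T)$, $k\in[0,1]$. The wave $u_c$ is \emph{linearly modulationally unstable} if $\lambda_0>0$.
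\end{definition}

Jin, Liao and Lin \cite[Theorem 1.1]{JLL} proved that $\lambda_0>0$ implies nonlinear instability in two cases: $\alpha(\xi)\approx|\xi|^m$ at infinity, or $\alpha(\xi)\approx|\xi|^{-m}$ and $c>\|f'(u_c)\|_\infty$, where $m>0$. Both cases satisfy (A2). They construct particular solutions which leave the orbit of $u_c$ in $L^2(\R/2\pi q\Z)$ for some $q$, or leave $u_c$ in $L^2(\R)$. On the line their wave packet spreads, and its amplitude at the escape time tends to zero with the size of the data. Moreover, phase modulations are not factored out, as they are in the stability theory \cite{JNRZ,BdR}.

For Stokes waves, Chen and Su \cite{CS} proved subharmonic instability. Rodrigues and Sun \cite{RS} proved localized instability modulo phase modulations, again for selected wave packets and in a distance integrated over the line. Unstable manifolds for quasilinear equations are constructed in \cite{SZ,BMV,HC}. The fate of a prescribed perturbation was studied by Smith \cite{S} for dissipative systems. For a quadratic nonlinearity, and under a further spectral hypothesis, he obtained $L^2(\R)$ instability when the perturbation grows linearly at a rate above $\lambda_0/2$. He also raised the question of perturbations that excite other parts of the unstable spectrum.

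We measure instability on a single period, by
\[
d(U)=\sup_{x_0\in\R}\ \inf_{y\in\R}\ \|U-u_c(\cdot+y)\|_{L^1(x_0,x_0+2\pi)} .
\]
For every phase $\vartheta(x)$ and every $1\le p\le\infty$,
\[
d(U)\le C\big(\|U-u_c(\cdot+\vartheta(\cdot))\|_{L^p(\R)}+\|\vartheta'\|_{L^p(\R)}\big).
\]
Thus instability in $d$ implies instability in the uniform norm, in the space-modulated distances, and in both distances of \cite{JLL}.

Write $|\cdot|_r$ for the norm of $C^r_b(\R)$, and let $C_b^\infty=\bigcap_rC_b^r$. For real $\phi\in C_b^\infty$ and $\delta>0$, let $U_\delta$ solve \eqref{eq} with $U_\delta(0)=u_c+\delta\phi$ (see Lemma \ref{wp}). The \emph{escape time} $T^\delta_\theta$ is the supremum of the $T$ such that $U_\delta$ exists and $d(U_\delta)<\theta$ on $[0,T]$.

The terms of the formal expansion $U_\delta=u_c+\sum_{j\ge1}\delta^jv_j$ are $v_1=e^{tA}\phi$ and, for $j\ge2$, the solutions of
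\begin{equation}\label{vj}
\partial_tv_j=Av_j-\partial_xN_j,\quad v_j(0)=0,\qquad
N_j=\sum_{l=2}^j\frac{f^{(l)}(u_c)}{l!}\sum_{j_1+\dots+j_l=j}v_{j_1}\cdots v_{j_l}.
\end{equation}
We set $N_1=0$ and define
\[
\Lambda_j(\phi)=\limsup_{t\to\infty}\frac{\ln|v_j(t)|_0}{jt},\qquad
\Lambda(\phi)=\max\Big\{0,\ \sup_{j\ge1}\Lambda_j(\phi)\Big\}.
\]
Our first result says that this number governs the nonlinear dynamics.

\begin{theorem}\label{main}
Assume (A1)--(A2).

i) For every $\mu_0>0$ there is $\theta_0>0$ with the following property. If $\phi\in C_b^\infty$, $\Lambda(\phi)>\mu_0$ and $0<\theta\le\theta_0$, then for all small $\delta$ the time $T^\delta_\theta$ is finite, $U_\delta$ is smooth on $[0,T^\delta_\theta]$, and
\[
d\big(U_\delta(T^\delta_\theta)\big)=\theta,\qquad
\lim_{\delta\to0}\frac{T^\delta_\theta}{|\ln\delta|}=\frac1{\Lambda(\phi)} .
\]

ii) If $\Lambda(\phi)=0$, then $T_\theta^\delta/|\ln\delta|\to\infty$ for every $\theta>0$.

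iii) For every $\phi\in C_b^\infty$ we have $\Lambda_1(\phi)\le\Lambda(\phi)\le\max\{\Lambda_1(\phi),\lambda_0/2\}\le\lambda_0$.
\end{theorem}

In particular, every $\phi$ with $\Lambda_1(\phi)>0$ is nonlinearly unstable, whether it is localized, periodic or merely bounded. The exponents $\Lambda_j$ with $j\ge2$ account for unstable modes that are created by the nonlinearity. Our second result computes $\Lambda$.

\begin{theorem}\label{loc}
Assume (A1)--(A2) and $\lambda_0>0$.

i) For every large integer $q$ there is a smooth $2\pi q$-periodic $\phi$ with $\Lambda(\phi)>\lambda_0/2$.

ii) There is a bounded smooth complex function $\psi\ne0$ such that $\Lambda(\phi)=\lambda_0$ for every Schwartz function $\phi$ with $\int\phi\psi\,dx\ne0$.

iii) We have $\Lambda(\phi)=\lambda_0$ for \emph{every} nonzero $\phi\in C_c^\infty(\R)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha(\xi)=b_0|\xi|^m+\sum_jb_j|\xi|^{m_j}$ is a finite sum with $b_0\ne0$, $m>1$ and $0\le m_j<m-1$. This includes all nonconstant even polynomials.
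\item[(b)] $\alpha(\xi)=|\xi|^m$, where $0<m<1$ is irrational.
\end{itemize}
\end{theorem}

\begin{remark}
By the two theorems, linear modulational instability is equivalent to the existence of a $\phi$ that escapes in $d$ in time $O(|\ln\delta|)$. A single $\theta_0$ serves for all the perturbations of Theorem \ref{loc}, so it does not depend on $q$.
\end{remark}

\begin{remark}
The Lipschitz condition in (A1) is not in the statement of \cite[Theorem 1.1]{JLL}. It holds in all the KdV type examples there, and the proof of the localized case there uses smooth dependence on $k$. We do not treat waves that violate (A2), or the finitely differentiable $f$ of \cite[Theorem 1.2]{JLL}. We do not know whether Theorem \ref{loc} iii) holds for the Whitham symbol or for rational $m\le1$. For these symbols, ii) gives an open dense set of $\phi$.
\end{remark}

We now describe the proof. The usual argument compares the solution with $\delta e^{tA}\phi$. This fails below the rate $\lambda_0/2$, where quadratic errors may overtake the linear term, and there is no spectral gap with which to separate the faster modes. We show instead that the spectrum can be cut at any positive rate, with an overlap $\eta$, at a cost that is only a power of $1/\eta$. As in \cite{LZ,JLL}, the starting point is the Hamiltonian structure.

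It follows that a small solution cannot touch a suitable log-concave barrier far from the ends of its time interval, in the spirit of the convexity methods of \cite{AN}. We slide the barrier until it touches the solution. The contact must occur near the final time, where the barrier is of order one.

To control derivatives we use a version of Zhao's uniformly local spaces \cite{Zh}. In these spaces we apply Grenier's high order approximation \cite{G} to a stabilized equation. This bounds strong norms by the uniform norm, a type of bootstrap that goes back to \cite{GS}. For Theorem \ref{loc} iii) we continue analytically in $k$ an eigenvalue that $\phi$ fails to excite. In case (a) we go to large $\Im k$, a device due to Thomas \cite{T}.

Section 2 reduces the unstable spectrum to the zeros of a determinant. Section 3 proves the dichotomy and Section 4 the energy estimates. Theorems \ref{main} and \ref{loc} are proved in Sections 5 and 6, and Section 7 gives examples.

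\section{Linear Modulational Instability}

Let $D=-i\partial_x$. A subscript $k$ on an operator denotes conjugation by $e^{ikx}$, as for $A_k$. In this section $|k|\le2$.

By (A2), continuity and evenness, there are $\sigma=\pm1$ and $c_0>0$ such that $\sigma(\alpha(\xi)+a(x))\ge c_0$ for large $|\xi|$. Since $\alpha$ is locally bounded, there is a real even $\chi\in C_c^\infty$ with
\[
L^0:=\sigma L+\chi(D)\ge c_0 .
\]
The same bound holds for $L_k^0$. We split
\[
A=A^0+B,\qquad A^0=-\sigma\partial_xL^0,\qquad B=\sigma\partial_x\chi(D).
\]
Thus $A^0$ is obtained from $A$ by replacing $\omega$ with $\omega^0=\omega+\sigma\xi\chi$, which also satisfies (A1), and $B$ is convolution with a Schwartz function. The dispersive part is skew-adjoint on each $H^j(\T)$. So the usual energy estimates show that $A_k$ and $A^0_k$ generate groups on these spaces, with bounds uniform in $k$.

\begin{lemma}\label{ell}
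Let $j\in\Z$. If $y$ and $A^0_ky$ belong to $H^j(\T)$, then $\|y\|_{H^{j+1}}\lesssim\|A_k^0y\|_{H^j}+\|y\|_{H^j}$. In particular, distributional eigenfunctions of $A_k$ are smooth.
\end{lemma}

\begin{proof}
For smooth $w$ we have $A_k^0w=-\sigma L_k^0(\partial_x+ik)w-a'w$. Hence
\[
c_0\|(\partial_x+ik)w\|_{L^2}\le\|A^0_kw\|_{L^2}+C\|w\|_{L^2}.
\]
Apply this to $w=(1+D^2)^{j/2}e^{-\epsilon D^2}y$. The commutator of this multiplier with $(\partial_x+ik)a$ is bounded from $H^j$ to $L^2$, uniformly for $0<\epsilon\le1$. Let $\epsilon\to0$. The last assertion follows since $B_k$ is smoothing.
\end{proof}

For a family of operators $T_k$ on $C^\infty(\T)$, which may depend on further parameters, write $T_k=\cO(h)$ if for every $r$ there are $p$ and $C$, independent of the parameters, with $\|T_k\|_{H^p\to H^r}\le Ch$. Write $T_k=\cO_1(h)$ if the difference quotients in $k$ are also $\cO(h)$. Such bounds multiply under composition. By (A1), $A_k$ and $A^0_k$ are $\cO_1(1)$.

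The group $e^{tA_k^0}$ conserves $\langle L_k^0y,y\rangle$, so it is uniformly bounded from $H^M$ to $L^2$. It commutes with $A_k^0$, and Lemma \ref{ell} gives $\|y\|_{H^r}\lesssim\sum_{j\le r}\|(A_k^0)^jy\|_{L^2}$. Using Duhamel's formula for the differences in $k$, we obtain
\begin{equation}\label{A0}
e^{tA^0_k}=\cO(1),\qquad e^{tA_k^0}=\cO_1(1+|t|).
\end{equation}

Fix $0<\varepsilon<1$, on which the constants below may depend. For $\Re\lambda\ge\varepsilon$, the operator $R^0=\int_0^\infty e^{-\lambda t}e^{tA_k^0}dt$ inverts $\lambda-A_k^0$ on $C^\infty(\T)$. Since $R^0=\lambda^{-1}(1+R^0A_k^0)$, it is $\cO_1(|\lambda|^{-1})$.

Let $\Pi$ be a projection onto finitely many Fourier modes such that $B_k=\Pi B_k\Pi$ for $|k|\le2$. Define a matrix and its perturbation determinant by
\[
G(\lambda,k)=\Pi R^0B_k|_{\operatorname{Ran}\Pi},\qquad E(\lambda,k)=\det(1-G(\lambda,k)).
\]
The function $E$ is holomorphic in $\Re\lambda>0$. Uniformly in $\Re\lambda\ge\varepsilon$, it is Lipschitz in $k$ and equals $1+O(|\lambda|^{-1})$. Fix $R_*>1/\varepsilon$ such that $|E|\ge\frac12$ there when $|\lambda|\ge R_*$.

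Where $E\ne0$, the inverse of $\lambda-A_k$ on $C^\infty(\T)$ is
\[
R=R^0+R^0B_k(1-G)^{-1}\Pi R^0 .
\]
By Cramer's rule, for $0<\beta\le1$,
\begin{equation}\label{res}
R=\cO_1(\beta^{-2})\quad\text{on the set where }\Re\lambda\ge\varepsilon\text{ and }|E|\ge\beta .
\end{equation}
If $Gy=y\neq0$, then $R^0B_ky$ is an eigenfunction of $A_k$. So the zeros of $E$ are exactly the unstable eigenvalues. It follows that $\lambda_0$ is finite, and that it is attained if it is positive. By Hurwitz's theorem, unstable eigenvalues persist under small changes of $k$.

\begin{lemma}\label{line}
There are $n\ge1$ and $c_1>0$, depending on $\varepsilon$, with the following property. For $k_0\in[0,1]$, $\gamma\ge2\varepsilon$ and $0<\eta\le\varepsilon$, there is $\gamma'\in[\gamma-\eta,\gamma]$ such that
\[
|E(\lambda,k)|\ge c_1\eta^n\qquad\text{for }\Re\lambda=\gamma',\ |k-k_0|\le c_1\eta^n .
\]
\end{lemma}

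\begin{proof}
Given $k_1$, take a closed rectangle in $\Re\lambda>0$ which contains $\{\Re\lambda\ge\varepsilon,\ |\lambda|\le R_*\}$ and has no zero of $E(\cdot,k_1)$ on its boundary. For $k$ near $k_1$, the number of zeros $\lambda_i(k)$ in the rectangle is constant. The maximum principle, applied to $\prod_i(\lambda-\lambda_i(k))/E$, gives $|E|\gtrsim\prod_i|\lambda-\lambda_i(k)|$ there. By compactness this holds for all $k\in[0,1]$, with a uniform constant and at most $n$ factors.

Choose $\gamma'$ at distance at least $\eta/(2n+2)$ from every $\Re\lambda_i(k_0)$. This gives the bound at $k_0$, and the Lipschitz continuity of $E$ gives it for nearby $k$.
\end{proof}

\section{Semigroup estimates}

We first pass from Bloch operators to bounded functions. The Bloch transform of $y$ is $y_k=\sum_n\hat y(k+n)e^{inx}$, and $\|y\|^2_{H^r(\R)}\approx\int_0^1\|y_k\|^2_{H^r(\T)}dk$. A family with $T_{k+1}=e^{-ix}T_ke^{ix}$ defines an operator on the line by $(Ty)_k=T_ky_k$. Let $Y^r=(x+i)H^r(\R)$, which contains $C_b^r$.

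\begin{lemma}\label{transfer}
Suppose such a family is $\cO_1(h)$. For every $r$ there is $p$ such that $T$ extends to a bounded operator from $Y^p$ to $Y^{r+1}$, and
\[
|Ty|_r\lesssim h|y|_p,\qquad \|xTy\|_{H^r}\lesssim h\|(x+i)y\|_{H^p}.
\]
\end{lemma}

\begin{proof}
The operator $e^{-i\tau x}Te^{i\tau x}$ corresponds to the family $T_{k+\tau}$. It therefore differs from $T$ by $O(h|\tau|)$ as an operator from $H^p(\R)$ to $H^{r+1}(\R)$. Letting $\tau\to0$ on Schwartz functions, we see that $[T,x]$ has norm $O(h)$ between these spaces.

The identity $T((x+i)y)=(x+i)Ty+[T,x]y$ now gives the extension and the second estimate. It also bounds $Ty$ in $C^r[0,2\pi]$ by $Ch|y|_p$. Since $T$ commutes with translation by $2\pi$, the first estimate follows.
\end{proof}

Identities between such operators extend by density. The lemma defines $\partial_x\mathcal M=i\omega(D)$ on $C_b^\infty$, in agreement with the usual definition on periodic functions. This operator maps $Y^{r+M+1}$ to $Y^r$. Note that a sequence which is bounded in $C_b^p$ and converges in $C^p_{\rm loc}$ also converges in $Y^p$.

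For bounded $t$ we have $e^{tA_k}=\cO_1(1)$. Hence $e^{tA}$ acts on $C_b^\infty$, and Duhamel's formula holds there. From \eqref{A0} and the definition of $B$,
\begin{equation}\label{A0b}
|e^{tA^0}y|_r\lesssim(1+|t|)|y|_p,\qquad |By|_r\lesssim|y|_0 .
\end{equation}

The next lemma is our substitute for a spectral gap. Put $e_{\gamma,\eta}(t)=e^{\gamma t+\eta|t|}$.

\begin{lemma}\label{dich}
Given $\varepsilon$ and $r$, there are $n_0,p,C$ with the following property. Let $2\varepsilon\le\gamma\le1/\varepsilon$ and $0<\eta\le\varepsilon$, and let $y\in C^1([t_1,t_2];C_b^\infty)$ solve $\partial_ty=Ay+F$. Then for $t_1\le t\le t_2$,
\begin{equation}\label{green}
|y(t)|_r\le C\eta^{-n_0}\Big(\sum_{i=1,2}e_{\gamma,\eta}(t-t_i)|y(t_i)|_p+\int_{t_1}^{t_2}e_{\gamma,\eta}(t-s)|F(s)|_p\,ds\Big).
\end{equation}
Moreover, for each $\gamma>\lambda_0$,
\begin{equation}\label{upper}
e^{tA_k}=\cO_1(e^{\gamma t}),\qquad t\ge0 .
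\end{equation}
\end{lemma}

\begin{proof}
Fix $k_0$, and take $\gamma'$ and $k$ as in Lemma \ref{line}. Let $\mathcal C$ be the boundary of $\{\Re\lambda>\gamma',\ |\lambda|<R_*\}$, and put $P_k=\frac1{2\pi i}\oint_{\mathcal C}R\,d\lambda$. This operator commutes with $e^{tA_k}$, and
\[
e^{tA_k}P_k=\frac1{2\pi i}\oint_{\mathcal C}e^{\lambda t}R\,d\lambda .
\]
Insert $R=\lambda^{-1}+\lambda^{-2}A_k+\lambda^{-2}RA_k^2$ in the Laplace inversion formula, and move the contour to the left. For $t\ge0$ this gives
\[
e^{tA_k}(1-P_k)=1+tA_k+\frac1{2\pi i}\int_{\Re\lambda=\gamma'}e^{\lambda t}\lambda^{-2}RA_k^2\,d\lambda .
\]
By \eqref{res}, the first expression for $t\le0$ and the second for $t\ge0$ are $\cO_1(\eta^{-2n}e_{\gamma,\eta}(t))$.

Glue these local families with a partition of unity on $\R/\Z$ which has bounded overlap and Lipschitz constants $O(\eta^{-n})$. The resulting operator $P$ need not be a projection. It still commutes with $e^{tA}$, and it satisfies the same two bounds with $n_0=3n$ in place of $2n$.

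Now express $(1-P)y(t)$ by Duhamel's formula starting from $t_1$, and $Py(t)$ by Duhamel's formula starting from $t_2$. Lemma \ref{transfer} gives \eqref{green}. If $\gamma-\eta>\lambda_0$, then $P=0$ and $\gamma'\le\gamma$, which gives \eqref{upper}.
\end{proof}

\section{Energy estimates for bounded solutions}

From now on, solutions of nonlinear equations are real and are $C^1$ in time with values in every $C_b^r$. Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks. Put $S_j=\sum_{0\le l\le j}\Delta_l$, and let $C^r_*$ be the H\"older--Zygmund spaces. Following the idea of \cite{Zh}, we measure frequency $2^j$ on windows of length $2^{jM}$:
\[
\|z\|_{X^s}=\sup_{j\ge0,\ y\in\R}2^{js}\|w_{j,y}\Delta_jz\|_{L^2},\qquad w_{j,y}(x)=\frac1{i+2^{-jM}(x-y)} .
\]
We have $\|w_{j,y}\|_{L^2}\approx2^{jM/2}$. The Cauchy--Schwarz inequality with a reproducing kernel gives $|\Delta_jz(y)|\lesssim2^{j/2}\|w_{j,y}\Delta_jz\|_{L^2}$. Therefore
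\begin{equation}\label{emb}
C_*^{s+M/2}\subset X^s\subset C_*^{s-1/2}.
\end{equation}
Put $s_0=M+6$ and $r_0=s_0+M$. Consider the equation
\begin{equation}\label{zeq}
\partial_tz+i\omega(D)z+\partial_x\big(g(W+z)-g(W)\big)=F,
\end{equation}
where $W,F\in C([0,T];C_b^\infty)$ are real. All estimates for \eqref{zeq} also hold with $\omega^0$ in place of $\omega$.

\begin{lemma}\label{energy}
Let $s\ge s_0$ be an integer. If $z$ solves \eqref{zeq} and $|W|_{2s}+\|z\|_{X^{s-1}}\le\beta$ on $[0,T]$, then
\[
\|z(t)\|_{X^s}\le\|z(0)\|_{X^s}+\int_0^t\big(C(s,\beta)\|z\|_{X^s}+\|F\|_{X^s}\big)\,dt' .
\]
\end{lemma}

\begin{proof}
Let $T_bz=\sum_lS_{l-3}b\,\Delta_lz$ be the paraproduct, and put $r=s-\frac74$. We use Bony's paralinearization theorem \cite{B}. It states that for $\Phi\in C^\infty(\R^2)$ and $u\in C_*^r(\R;\R^2)$,
\[
\Phi(u)-T_{\partial_1\Phi(u)}u_1-T_{\partial_2\Phi(u)}u_2\in C_*^{2r},
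\]
with a bound that is uniform when $\Phi$ and $u$ range over bounded sets.

Let $\epsilon=\|z\|_{C_*^r}\lesssim\beta$, which we may assume is positive. Apply the theorem to $u=(W,z/\epsilon)$ and $\Phi(u)=\epsilon^{-1}(g(u_1+\epsilon u_2)-g(u_1))$. Since $W\in C_*^{2r}$, we get
\[
g(W+z)-g(W)=T_bz+\mathcal R,\qquad b=g'(W+z),\qquad\|\mathcal R\|_{C_*^{2r}}\lesssim\epsilon .
\]
As $2r-1\ge s+M/2$, the embeddings \eqref{emb} give $\|\partial_x\mathcal R\|_{X^s}\lesssim\|z\|_{X^s}$.

Fix $j$ and $y$, write $w=w_{j,y}$, and let $K_j$ be the kernel of $\Delta_j$. Then
\[
(\Delta_j\partial_xT_bz-b\,\partial_x\Delta_jz)(x)=\sum_{|l-j|\le3}\int K_j'(x-x')\big(S_{l-3}b(x')-b(x)\big)\Delta_lz(x')\,dx' .
\]
Here $|S_{l-3}b(x')-b(x)|\lesssim|b|_1(2^{-j}+|x-x'|)$ and $|w(x)|\lesssim(1+|x-x'|)|w_{l,y}(x')|$. By Young's inequality, the product of this error with $w$ has $L^2$ norm $\lesssim2^{-js}\|z\|_{X^s}$.

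Let $\omega_j$ be $\omega$ times a cutoff at scale $2^j$ which equals one near the support of the symbol of $\Delta_j$. Then $|\omega_j'|\lesssim2^{jM}$. For $\zeta=w\Delta_jz$ we have the identities
\[
w\,\omega(D)\Delta_jz=\omega_j(D)\zeta-i2^{-jM}w\,\omega_j'(D)\zeta,\qquad
wb\,\partial_x\Delta_jz=b\,\partial_x\zeta+2^{-jM}wb\zeta .
\]
Consequently
\[
\|\partial_t\zeta+i\omega_j(D)\zeta+b\,\partial_x\zeta\|_{L^2}\le2^{-js}\big(C\|z\|_{X^s}+\|F\|_{X^s}\big).
\]
Take the real part of the inner product with $\zeta$. The dispersive term vanishes, and the transport term is at most $|b|_1\|\zeta\|_{L^2}^2$. Integrate in time and take the supremum over $j$ and $y$.
\end{proof}

\begin{lemma}[Well-posedness]\label{wp}
For real data in $C_b^\infty$, equation \eqref{eq} has a unique local solution. It continues as long as $|U|_{r_0}$ stays bounded.
\end{lemma}

\begin{proof}
Cut off and periodize the data. This gives periodic data that are uniformly bounded in each $C^r_b$ and converge locally. The classical energy method on the circle (see \cite{K1}) gives smooth solutions, which persist while their $C^1$ norms are bounded.

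Lemma \ref{energy} with $W=0$ bounds these solutions in $X^{s_0}$ for a time that depends only on $|U(0)|_{r_0}$. By induction on $s$, it bounds them in every $X^s$ for the same time. A subsequence converges locally with all spatial derivatives. The limit is a solution, by the remarks after Lemma \ref{transfer}. Uniqueness follows by applying Lemma \ref{energy} to the difference of two solutions.
\end{proof}

The next lemma is the error estimate of Grenier's method \cite{G}.

\begin{lemma}\label{gren}
For each integer $s\ge s_0$ there is $C_s$ with the following property. Let $\rho(t)=\rho(0)e^{\nu t}$, where $\nu>0$, and let $n\nu>C_s$. Suppose $z$ solves \eqref{zeq} on $[0,T]$, with
\[
z(0)=0,\qquad|W-u_c|_{2s}\le C_0\rho,\qquad|F|_{2s}\le C_0\rho^n .
\]
If $\rho(T)\le\rho_1$, then $|z|_{s-1}\le C\rho^n$ on $[0,T]$. Here $C$ and $\rho_1>0$ depend only on $s,n,\nu,C_0$.
\end{lemma}

\begin{proof}
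Take $C_s=C(s,|u_c|_{2s}+2)$ and $\rho_1\le1/C_0$. While $\|z\|_{X^s}\le1$, Gronwall's inequality gives $\|z\|_{X^s}\lesssim C_0\rho^n/(n\nu-C_s)$. This is less than $\frac12$ if $\rho_1$ is small, so the bound holds on all of $[0,T]$.
\end{proof}

We will often use that, on bounded subsets of $C_b^r$,
\begin{equation}\label{N}
|N(y)-N(\tilde y)|_r\lesssim(|y|_r+|\tilde y|_r)\,|y-\tilde y|_r .
\end{equation}
We now show that a growing bound on $v$ also bounds its derivatives, however slow the growth is.

\begin{lemma}\label{reg}
Given $\nu>0$ and $r$, there are $K,\rho_1,C_1$ with the following property. Let $v$ solve \eqref{pert} on $[0,T]$, and let $e^{-\nu t}\rho(t)$ be positive and nondecreasing. If
\[
\rho(T)\le\rho_1,\qquad|v(0)|_K\le\rho(0),\qquad|v(t)|_0\le\rho(t)\ \text{ on }[0,T],
\]
then $|v(t)|_r\le C_1\rho(t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
It suffices to prove the bound at $t=T$. We may therefore replace $\rho$ by the larger function $\rho(T)e^{-\nu(T-t)}$, and assume $\rho\le1$. Fix $s\ge\max\{s_0,r+1\}$, and $n$ with $n\nu>C_s$, where $C_s$ is the constant for $\omega^0$.

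We treat $Bv$ as a given force. Put $y_0=0$ and solve
\[
\partial_ty_{l+1}=A^0y_{l+1}+Bv-\partial_xN(y_l),\qquad y_{l+1}(0)=v(0).
\]
Note that $\int_0^t(1+t-t')\rho(t')^l\,dt'\lesssim\rho(t)^l$ for $l\ge1$. By \eqref{A0b}, \eqref{N} and induction on $l$, for all $l\ge1$ and $p$,
\[
|y_l|_p\lesssim\rho,\qquad|y_l-y_{l-1}|_p\lesssim\rho^l,
\]
provided $K$ is large in terms of $l$ and $p$.

The function $z=v-y_n$ has zero data and solves \eqref{zeq} with the symbol $\omega^0$, with $W=u_c+y_n$, and with $F=-\partial_x(N(y_n)-N(y_{n-1}))$. For large $K$, Lemma \ref{gren} applies and gives $|z|_r\lesssim\rho^n$. Hence $|v|_r\lesssim\rho$.
\end{proof}

\section{Nonlinear Modulational Instability (bounded perturbations)}

We will detect the distance $d$ through the time derivative of the solution.

\begin{lemma}\label{orbit}
For every $\theta_1>0$ there is $\theta_0>0$ such that
\[
|U-u_c|_{r_0}\le1\quad\text{and}\quad|\partial_x(\mathcal MU+g(U))|_0\ge\theta_1
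\]
together imply $d(U)\ge\theta_0$.
\end{lemma}

\begin{proof}
Otherwise, after translations, there is a sequence $U_n$, bounded in $C_b^{r_0}$, with $d(U_n)\to0$ and $|\partial_x(\mathcal MU_n+g(U_n))(0)|\ge\theta_1/2$. A subsequence converges in $C^{r_0-1}_{\rm loc}$, and hence in $Y^{r_0-1}$. The limit $U$ satisfies the same lower bound.

On each interval of length $2\pi$, the function $U$ equals a translate of $u_c$. Comparing the values at the endpoints shows that $U$ is $2\pi$-periodic. So $U$ is a single translate of $u_c$ and is steady, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write
\[
v=U_\delta-u_c,\qquad V_j=\sum_{1\le i\le j}\delta^iv_i,\qquad z_j=v-V_{j-1}.
\]
Suppose that $|v_i|_r\lesssim e^{i\nu t}$ for all $i<j$ and all $r$, and that $\rho=\delta e^{\nu t}\le1$. Then Taylor's formula gives
\begin{equation}\label{taylor}
|\delta^jN_j|_r\lesssim\rho^j,\qquad\Big|N(V_{j-1})-\sum_{i\le j}\delta^iN_i\Big|_r\lesssim\rho^{j+1}.
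\end{equation}
In this situation, for $j\ge2$, the function $z_j$ has zero data and solves \eqref{zeq} with $W=u_c+V_{j-1}$ and $|F|_r\lesssim\rho^j$.

On a fixed bounded time interval the supposition holds for any $\nu>0$. By Lemmas \ref{gren} and \ref{wp}, $U_\delta$ exists on that interval for small $\delta$, and uniformly there
\begin{equation}\label{fixed}
|\delta^{-j}z_j(t)-v_j(t)|_r=O(\delta)\qquad(j\ge1).
\end{equation}

\emph{Step 1 (lower bound on the escape time).} Let $\nu>\Lambda(\phi)$, so that $|v_j|_0\lesssim e^{j\nu t}$ for each $j$. We have $\partial_tv_j=A^0v_j+Bv_j-\partial_xN_j$. By \eqref{A0b} and induction, $|v_j|_r\lesssim e^{j\nu t}$ for all $j$ and $r$.

Apply Lemma \ref{gren} to $z_n$, with $s=r_0+1$ and $n$ large. As long as $\delta e^{\nu t}\le\rho_1$, the solution exists and $|v|_{r_0}\lesssim\delta e^{\nu t}$. Since $d(U_\delta)\le2\pi|v|_0$, we obtain
\[
T_\theta^\delta\ge\nu^{-1}|\ln\delta|-C .
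\]
This proves ii) and the lower bound in i).

Next let $\nu>\max\{\Lambda_1(\phi),\lambda_0/2\}$. As above, $|v_1|_r\lesssim e^{\nu t}$. Use \eqref{upper} with $\lambda_0<\gamma<2\nu$, and Lemma \ref{transfer}, in Duhamel's formula for \eqref{vj}. By induction, $|v_j|_r\lesssim e^{j\nu t}$ for all $j$. Also $\Lambda_1(\phi)\le\lambda_0$ by \eqref{upper}. This proves iii).

\emph{Step 2 (the barrier).} We may assume $\mu_0<\lambda_0$. Put $\nu=\mu_0/2$, and fix $\varepsilon$ with $[\nu,\lambda_0+1]\subset[2\varepsilon,1/\varepsilon]$. Let $p$ be the index in \eqref{green} for the norm $|\cdot|_0$. Put $r=\max\{p+1,r_0\}$, and take $K,\rho_1,C_1$ from Lemma \ref{reg}. Fix $\tau_0\ge\max\{1,\nu^{-2}\}$ with $e^{-\nu\tau_0}\le\min\{\rho_1,1/C_1\}$.

For $\mu\in[\mu_0,\lambda_0]$ and $T\ge\tau_0$, define
\[
\rho_T(t)=\exp\big(-\mu(T-t)+\sqrt{T-t}+\sqrt t-\sqrt T\big),\qquad0\le t\le T-\tau_0 .
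\]
On this interval $\ln\rho_T$ is concave, its slope is at least $\nu$, and
\begin{equation}\label{bar}
e^{-\mu(T-t)}\le\rho_T(t)\le\min\big\{e^{-\nu(T-t)},\ e^{-\mu(T-t)+\sqrt t}\big\}.
\end{equation}
Call $T$ \emph{admissible} if $|v(0)|_K\le e^{-\mu T}$, the solution exists on $[0,T-\tau_0]$, and $|v|_0\le\rho_T$ there. For admissible $T$, Lemma \ref{reg} gives
\begin{equation}\label{high}
|v(t)|_r\le C_1\rho_T(t)\le1,\qquad0\le t\le T-\tau_0 .
\end{equation}

We claim that there is $\tau_1\ge2\tau_0$, independent of $\mu$, $T$ and $v$, such that for admissible $T$,
\begin{equation}\label{notouch}
|v(t)|_0<\rho_T(t)\qquad\text{whenever }h:=\min\{t,T-t\}\ge\tau_1 .
\end{equation}
To see this, let $I=[t-h/2,t+h/2]\subset[0,T-\tau_0]$ and $\gamma=(\ln\rho_T)'(t)\in[\nu,\lambda_0+1]$. On $I$ we have $(\ln\rho_T)''\le-\frac14(3h/2)^{-3/2}$. Hence $e^{\gamma(t-s)}\rho_T(s)\le\rho_T(t)$ for $s\in I$. At the two endpoints this improves by a factor $e^{-c_2\sqrt h}$, where $c_2>0$ is absolute. By \eqref{N}, \eqref{bar} and \eqref{high},
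\[
|\partial_xN(v(s))|_p\lesssim\rho_T(s)^2\le e^{-\nu h/2}\rho_T(s),\qquad s\in I .
\]
Now \eqref{green} on $I$, with $\eta=1/h$, yields
\[
|v(t)|_0\le Ch^{n_0}\big(e^{-c_2\sqrt h}+he^{-\nu h/2}\big)\rho_T(t).
\]
The factor in front of $\rho_T(t)$ is less than one for large $h$, which proves \eqref{notouch}.

\emph{Step 3 (the barrier is crossed).} Let $\mu_0\le\mu<\Lambda(\phi)$. Define $T_1$ by
\[
e^{-\mu T_1}=C_\phi\delta,\qquad C_\phi=1+|\phi|_K+\sup_{0\le t\le\tau_1}|v_1(t)|_0 .
\]
We claim that $T_1$ is not admissible when $\delta$ is small. Suppose that it is admissible along a sequence $\delta\to0$. We prove by induction on $j$ that, for all $\mu'>\mu$, all $l$, and all small $\delta$ in the sequence,
\begin{equation}\label{ind}
|z_j(t)|_l\le C(j,l,\mu')\,(\delta e^{\mu't})^j,\qquad0\le t\le T':=|\ln\delta|/\mu' .
\end{equation}
Note that $T'\le T_1-\tau_0$ for small $\delta$.

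By \eqref{bar}, $|v(t)|_0\le C_\phi\delta e^{\mu t+\sqrt t}$. Take $\mu''\in(\mu,\mu')$, and apply Lemma \ref{reg} with rate $\mu''$ and $\rho=C\delta e^{\mu''t}$, where $C$ is large. This $\rho$ tends to zero uniformly on $[0,T']$, so \eqref{ind} holds for $j=1$.

Assume \eqref{ind} for the indices $1,\dots,j$. Let $\delta\to0$ at fixed $t$. By \eqref{fixed},
\begin{equation}\label{vgrow}
|v_i(t)|_l\lesssim e^{i\mu't}\qquad\text{for all }t\ge0\text{ and }i\le j .
\end{equation}
In particular, $z_{j+1}(T')$ is bounded in every $C_b^l$, uniformly in $\delta$. Also $z_{j+1}(0)=0$, and
\[
(\partial_t-A)z_{j+1}=-\partial_x\big(N(v)-N(V_{j-1})\big)-\partial_x\Big(N(V_{j-1})-\sum_{i\le j}\delta^iN_i\Big).
\]
By \eqref{N} and \eqref{taylor}, the right side is $O((\delta e^{\mu't})^{j+1})$ in every $C_b^l$.

Apply \eqref{green} on $[0,T']$ with $\gamma=(j+1)\mu'+2\eta$. Here $\eta>0$ is small and fixed, and the $\varepsilon$ of Lemma \ref{dich} is chosen to suit this $\gamma$. Since $e_{\gamma,\eta}(t-T')\le(\delta e^{\mu't})^{j+1}$, we find
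\[
|z_{j+1}(t)|_l\lesssim(\delta e^{\mu't})^{j+1}e^{3\eta t}.
\]
As $\mu'-\mu$ and $\eta$ can be taken arbitrarily small, this is \eqref{ind} for $j+1$.

Thus \eqref{vgrow} holds for all $i$ and all $\mu'>\mu$. It gives $\Lambda(\phi)\le\mu$, and this contradiction proves the claim.

\emph{Step 4 (sliding).} Let $\delta$ be small, so that $\tau_0$ is admissible and $T_1$ is not. Let $T_*$ be the supremum of the admissible $T\le T_1$. By \eqref{high} and Lemma \ref{wp}, the solution continues beyond $T_*-\tau_0$. By continuity $T_*$ is admissible, so $T_*<T_1$. There is $t_*\in[0,T_*-\tau_0]$ with
\[
|v(t_*)|_0=\rho_{T_*}(t_*),
\]
since otherwise slightly larger $T$ would be admissible.

For $t\le\tau_1$, \eqref{fixed} gives $|v(t)|_0<C_\phi\delta\le\rho_{T_*}(0)$. Hence $t_*>\tau_1$, and \eqref{notouch} forces $T_*-t_*<\tau_1$. By \eqref{bar},
\[
|v(t_*)|_0-|v(t_*-1)|_0\ge(1-e^{-\nu})\rho_{T_*}(t_*)\ge(1-e^{-\nu})e^{-\lambda_0\tau_1}=:\theta_1 .
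\]
So $|\partial_tU_\delta(t)|_0\ge\theta_1$ at some $t\in[t_*-1,t_*]$. By \eqref{high} and Lemma \ref{orbit}, $d(U_\delta(t))\ge\theta_0$ at that time. The constant $\theta_0$ depends on $\mu_0$, but not on $\mu$ or $\phi$.

The function $d(U_\delta(t))$ is continuous in $t$. Hence, for small $\delta$, a given level $\theta\le\theta_0$ is reached while the solution is smooth, and $T_\theta^\delta\le T_1\le\mu^{-1}|\ln\delta|$. Letting $\mu$ increase to $\Lambda(\phi)$ completes the proof.
\end{proof}

\section{Localized Nonlinear Modulational Instability}

In this section $\lambda_0>0$. By Theorem \ref{main} iii), it suffices to bound $\Lambda_1$ from below.

\begin{proof}[Proof of Theorem \ref{loc} i) and ii)]
By Section 2, there is an open interval of $k$ on which $A_k$ has an eigenvalue with real part above $\lambda_0/2$. For large $q$ this interval meets $q^{-1}\Z$. The real or the imaginary part of the corresponding Bloch wave gives i).

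Let $E(\lambda,k)=0$, and let $\ell_0\ne0$ be a functional on $\operatorname{Ran}\Pi$ with $\ell_0G=\ell_0$. Then $\ell=\ell_0\Pi R^0$ is a left eigenvector, that is, $\ell\ne0$ and $\ell(\lambda-A_k)=0$.

Any left eigenvector has the form $\ell(y)=\int_\T wy$, where $w$ is a distribution with $\lambda w=L_{-k}(\partial_x-ik)w$. Then $w_1=(\partial_x-ik)w$ satisfies $A_{-k}w_1=-\lambda w_1$, so $w$ is smooth by Lemma \ref{ell}. Put $\psi=e^{-ikx}w$. By Poisson summation, $\ell(\phi_k)$ is a fixed nonzero multiple of $\int\phi\psi$.

Let $\phi$ be a Schwartz function. By Lemma \ref{transfer} and \eqref{upper}, $\|xv_1(t)\|_{L^2}\lesssim e^{\gamma t}$ for each $\gamma>\lambda_0$. In particular, the Bloch transform of $v_1(t)$ is continuous in $k$, and it equals $e^{tA_k}\phi_k$ for every $k$. Therefore
\[
e^{t\Re\lambda}|\ell(\phi_k)|\lesssim\|v_1(t)\|_{L^1}\lesssim|v_1(t)|_0^{1/3}\|xv_1(t)\|_{L^2}^{2/3}.
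\]
The last inequality comes from splitting the integral at $|x|=X$ and optimizing in $X$. We conclude that
\begin{equation}\label{excite}
\ell(\phi_k)\ne0\quad\Longrightarrow\quad\Re\lambda\le\tfrac13\Lambda_1(\phi)+\tfrac23\lambda_0 .
\end{equation}
Taking $\Re\lambda=\lambda_0$ proves ii).
\end{proof}

For iii), suppose that $0\ne\phi\in C_c^\infty$ and $\Lambda_1(\phi)<\lambda_0$. We seek a contradiction. The function $\phi_k$ is entire in $k$. In both cases $A_k$ has domain $H^{1+m}(\T)$ and compact resolvent. We use analytic perturbation theory as in \cite[Chapters II and VII]{K2}, and we write $\Pi_n$ for the projection onto $e^{inx}$.

Call an eigenvalue \emph{hidden} if one of its left eigenvectors annihilates $\phi_k$. By \eqref{excite}, for real $k$ all eigenvalues with real part close to $\lambda_0$ are hidden. Such eigenvalues exist for all $k$ in some open interval $I_0\subset(0,1)$.

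\begin{proof}[Proof of Theorem \ref{loc} iii), case (a)]
The family $A_k$ extends holomorphically from $(0,1)$ to the connected set $\Omega=\{\Im k>0\}\cup\{0<\Re k<1\}$, as
\[
A_k=D_k-(\partial_x+ik)a,\qquad D_k=-i\sum_n\omega_n(k)\Pi_n .
\]
Here, with principal powers,
\[
\omega_n(k)=\pm\Big(b_0(\pm(k+n))^{1+m}+\sum_jb_j(\pm(k+n))^{1+m_j}\Big),
\]
where the sign is $+$ for $n\ge0$ and $-$ for $n<0$.

\emph{Step 1 (there is a hidden eigenvalue for every $k\in\Omega$).} Locally uniformly in $k$, we have $|\omega_n(k)|=|b_0|\,|n+\Re k|^{1+m}+o(|n|^m)$. Given $k_0\in\Omega$, choose a real $\tau$ at distance at least $\frac14$ from $\pm\Re k_0+\Z$. Take a disc $V\subset\Omega$ about $k_0$, of small radius less than $\frac18$. For $k\in V$ and large integers $l$, on the circle $|\lambda|=|b_0|(l+\tau)^{1+m}$ we have
\[
|\lambda+i\omega_n(k)|\gtrsim(l+|n|)^m .
\]
Hence $(\lambda-D_k)^{-1}(\partial_x+ik)a=O(l^{1-m})$, and the circle avoids the spectrum of $A_k$.

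The Riesz projection $P(k)$ of this circle is holomorphic in $V$ and has a finite rank $h$. There is a hidden eigenvalue inside the circle exactly when $P\phi_k$ is not a cyclic vector for $A_k$ on $\operatorname{Ran}P$. (This is the Kalman--Hautus criterion of control theory.) The condition reads
\[
P\phi_k\wedge A_kP\phi_k\wedge\dots\wedge A_k^{h-1}P\phi_k=0,
\]
and the left side is holomorphic in $k$. Taking the union over $l$, the set of $k\in V$ with a hidden eigenvalue is either countable or all of $V$. Starting from $I_0$ and using chains of overlapping discs, we obtain the assertion.

\emph{Step 2 (a line without resonances).} We show that there are $c_3>0$ and arbitrarily large $\kappa$ such that
\begin{equation}\label{gap}
|\omega_n(k)-\omega_{n'}(k)|\ge c_3(|k+n|+|k+n'|)^m\qquad\text{for }\Im k=\kappa,\ n\ne n' .
\end{equation}
Put $\xi=k+n$ and $\xi'=k+n'$. Up to $o(|\xi|^m)$, the number $\omega_n(k)$ equals $b_0\xi^{1+m}$ or $b_0e^{-i\pi m}\xi^{1+m}$. Let $c_3$ be small and $\kappa$ large, and suppose that \eqref{gap} fails. Then $|\xi|\approx|\xi'|$, and $e^{(1+m)(\log\xi'-\log\xi)}$ lies within $Cc_3/|\xi|$ of the set $\{1,e^{\pm i\pi m}\}$. Hence
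\[
|\xi'-e^{i\beta}\xi|\le Cc_3
\]
for one of the finitely many $\beta\in[-2\pi,2\pi]$ such that $e^{i(1+m)\beta}$ belongs to that set.

Since $\xi'-\xi$ is a nonzero integer, $e^{i\beta}\ne1$. It follows that $\kappa=\Im\xi$ lies within $Cc_3$ of the set $\Z\,\Im\frac1{e^{i\beta}-1}$. The constant $C$ does not depend on $c_3$. For small $c_3$, such $\kappa$ form a set of upper density less than one, which proves \eqref{gap}.

\emph{Step 3 (conclusion).} Let $\Im k=\kappa$ as in Step 2. The discs with centers $-i\omega_n(k)$ and radii $r_n=\frac12c_3|k+n|^m$ are disjoint. Outside them, $(\lambda-D_k)^{-1}(\partial_x+ik)a$ has norm $O(\kappa^{1-m})$. On the boundary of the $n$th disc, $(\lambda-D_k)^{-1}$ has norm $1/r_n$. These bounds hold for both the $\ell^2$ and the $\ell^\infty$ norm of the Fourier coefficients, because the coefficients of $a$ are summable.

For large $\kappa$, a Neumann series shows that the spectrum lies in the discs, and that their Riesz projections satisfy $\|P_n(k)-\Pi_n\|\le\frac12$ in both norms. So each $P_n(k)$ has rank one and is analytic along the line.

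By Step 1, for each $k$ on the line there is an $n$ with $P_n(k)\phi_k=0$. Some $n$ occurs for uncountably many $k$, and hence for all $k$ on the line. For this $n$,
\[
|\hat\phi(k+n)|\le\tfrac12\sup_j|\hat\phi(k+j)|\qquad\text{whenever }\Im k=\kappa .
\]
Take the supremum over $k$. Since $\hat\phi$ is bounded on the line, it vanishes there. Thus $\phi=0$, a contradiction.
\end{proof}

In case (b) we use the singularity of the symbol at the origin instead.

\begin{proof}[Proof of Theorem \ref{loc} iii), case (b)]
By a \emph{branch} we mean a function $\lambda(k)$ on an open real interval $I$ which, near each $k_0\in I$, is a convergent power series in some root $(k-k_0)^{1/p}$. The root is taken with $\arg(k-k_0)\in\{0,\pi\}$. A branch is \emph{good} if, for all $k\in I$, the number $\lambda(k)$ is a hidden eigenvalue of
\[
A_k+\sum_{-n\in I}z_n\Pi_n
\]
for every finitely supported complex sequence $(z_n)$.

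The Puiseux expansion of an eigenvalue gives a good branch on a subinterval of $I_0$, where the sum is empty. By Zorn's lemma there is a maximal good branch. We will show that its interval is $\R$.

This will finish the proof. Indeed, $\lambda(k)$ is then an eigenvalue of $A_k+z\sum_{|n|\le l}\Pi_n$ for all $z$ and $l$. As $l\to\infty$, these operators converge in norm from $H^{1+m}$ to $L^2$. So $\lambda(k)-z$ lies in the spectrum of $A_k$ for every $z\in\mathbf C$, which is absurd.

Suppose then that $k_0$ is a finite endpoint of $I$.

\emph{Step 1 ($\lambda(k)$ has a limit at $k_0$).} Outside a countable set of $k$, the eigenvalue $\lambda(k)$ and an eigenfunction $y(k)$ are locally analytic. For each fixed $n$ we have $|\lambda|\,\|\Pi_ny\|_{L^2}\lesssim\|y\|_{L^2}$. So, when $|\lambda|$ is large,
\[
\langle L_ky,y\rangle\gtrsim\|y\|^2_{H^{m/2}}.
\]
Since $\Re\langle A_ky,L_ky\rangle=0$, the eigenvalue is then imaginary, and $L_ky$ is orthogonal to the range of $\lambda-A_k$. Differentiate $A_ky=\lambda y$ in $k$ and pair with $L_ky$. This gives
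\[
|\lambda'|\,\|y\|_{H^{m/2}}^2\lesssim\|y\|_{H^m}^2\le\|y\|_{H^{m/2}}\|y\|_{H^{1+m}}\lesssim|\lambda|\,\|y\|_{H^{m/2}}^2 .
\]
A branch is locally absolutely continuous, so $\lambda(k)$ stays bounded as $k\to k_0$. Its cluster set is connected and lies in the discrete spectrum of $A_{k_0}$. It is therefore a single point $\lambda_*$.

\emph{Step 2 (the branch extends past $k_0$).} It suffices to find a holomorphic function $H\not\equiv0$ near $(k_0,\lambda_*)$ with $H(k,\lambda(k))=0$, since Puiseux's theorem then applies. If $k_0\notin\Z$, take the characteristic polynomial of $A_k$ on the range of the Riesz projection around $\lambda_*$.

If $k_0=-n$, write
\[
A_k=\tilde A_k+\zeta(k)\Pi_n,\qquad\zeta(k)=-i(k-k_0)|k-k_0|^m,
\]
where $\tilde A_k$ is holomorphic at $k_0$. Let $Q(k,\lambda)$ be the corresponding characteristic polynomial for $\tilde A_k$. A left eigenvector of $A_k$ satisfies $\ell(\lambda-\tilde A_k)=\zeta\,\ell\,\Pi_n$. If $Q\ne0$, it is therefore a nonzero multiple of the functional $\Pi_n(\lambda-\tilde A_k)^{-1}$. Hence the holomorphic function
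\[
H(k,\lambda)=Q(k,\lambda)^2\,\Pi_n(\lambda-\tilde A_k)^{-1}\phi_k
\]
vanishes at the hidden eigenvalues near $\lambda_*$.

To see that $H\not\equiv0$, take a real $k$ near $k_0$ with $\hat\phi(k+n)\ne0$. The function $\lambda\Pi_n(\lambda-\tilde A_k)^{-1}\phi_k$ is meromorphic in $\lambda\in\mathbf C$ and tends to $\Pi_n\phi_k\ne0$ as $\lambda\to+\infty$.

Thus the branch extends to an interval $I'\ni k_0$. We take the extension so short that $I'\setminus I$ contains no integer other than possibly $k_0$.

\emph{Step 3 (the extension is good).} Let $J\subset I'$ be a bounded open interval containing $k_0$. For each integer $n'$ with $-n'\in J$, replace the term $-i\omega(k+n')\Pi_{n'}$ of $A_k$ by $z_{n'}\Pi_{n'}$. The resulting family $A(k,z)$ is holomorphic for $k$ near $J$ and all $z$. Let $\Sigma$ be the set of $(k,z)$, with $k\in J$, for which $\lambda(k)$ is a hidden eigenvalue of $A(k,z)$.

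After a Riesz projection, being hidden means that the matrix $[\lambda-A(k,z),\ \phi_k]$ does not have full row rank. So near any point $(k_1,z_1)$, the set $\Sigma$ is defined by finitely many equations
\[
\Psi\big((k-k_1)^{1/p},z\big)=0,\qquad\Psi\text{ holomorphic}.
\]
By the identity theorem, the interior of $\Sigma$ is closed. It remains to show that this interior is not empty.

Consider one of the functions $\Psi$ at $(k_0,0)$. If $k_0\notin\Z$, it vanishes for $k\in I$ near $k_0$ and all small $z$, so it vanishes identically. If $k_0=-n$, it vanishes for such $k$ when $z_n=\zeta(k)$ and the other $z_{n'}$ are arbitrary and small. Substitute $z_n=\zeta(k)$ in its Taylor series. We obtain a vanishing series in the powers $|k-k_0|^{i/p+j(1+m)}$, with integers $i,j\ge0$. These exponents are distinct because $m$ is irrational. So every coefficient is zero, and again $\Psi\equiv0$.

Thus $\Sigma$ contains every $(k,z)$ with $k\in J$. Since $J$ is arbitrary, the extended branch is good. This contradicts maximality.
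\end{proof}

\section{Applications}

\subsection{Generalized KdV and Kawahara equations}

Let $\alpha(\xi)=\xi^2$ or $\alpha(\xi)=\xi^4+b\xi^2$. Then (A1) and (A2) hold for every smooth $f$ and every smooth periodic wave. Suppose the wave is linearly modulationally unstable; for the generalized KdV equation, criteria are given in \cite{BJ,BHJ}. There is $\theta_0>0$ such that, for every nonzero $\phi\in C_c^\infty$, the solution with data $u_c+\delta\phi$ first reaches $d=\theta_0$ at time
\[
\big(\lambda_0^{-1}+o(1)\big)|\ln\delta|\qquad\text{as }\delta\to0 .
\]

\subsection{Fractional KdV type equations}

Let $\alpha(\xi)=|\xi|^m$ with $m>0$. Theorem \ref{main} applies to all smooth periodic waves. For unstable waves, the conclusion of the previous subsection holds if $m>1$ or if $m$ is irrational. For the remaining $m$ it holds for an open dense set of $\phi$. Unstable small waves for power nonlinearities are found in \cite{J}.

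\subsection{Whitham equation}

Let $\alpha(\xi)=\sqrt{\tanh\xi/\xi}$ and $f(u)=u^2$. Then (A1) holds with $M=0$, and (A2) holds whenever $\max u_c<c/2$. This covers the small waves of large wave number, which are linearly modulationally unstable by \cite{HJ}. For every Schwartz function $\phi$ with $\int\phi\psi\ne0$, the solution reaches $d=\theta_0$ at time $(\lambda_0^{-1}+o(1))|\ln\delta|$, and it does not break before that time.

\begin{thebibliography}{99}

\bibitem{AN} Agmon, S.; Nirenberg, L., \textit{Properties of solutions of ordinary differential equations in Banach space}. Comm. Pure Appl. Math. \textbf{16} (1963), 121--239.

\bibitem{BF} Benjamin, T. B.; Feir, J. E., \textit{The disintegration of wave trains on deep water. Part 1. Theory}. J. Fluid Mech. \textbf{27} (1967).

\bibitem{BMV} Berti, M.; Maspero, A.; Ventura, P., \textit{Unstable manifolds for quasi-linear PDEs with applications to water waves}. arXiv:2612.50974.

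\bibitem{B} Bony, J.-M., \textit{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}. Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 209--246.

\bibitem{BHJ} Bronski, J. C.; Hur, V. M.; Johnson, M. A., \textit{Modulational instability in equations of KdV type}. Lecture Notes in Phys. 908, Springer, 2016, 83--133.

\bibitem{BJ} Bronski, J. C.; Johnson, M. A., \textit{The modulational instability for a generalized Korteweg--de Vries equation}. Arch. Ration. Mech. Anal. \textbf{197} (2010), 357--400.

\bibitem{BdR} Bukieda, E.; de Rijk, B., \textit{Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations}. arXiv:2607.08401.

\bibitem{CS} Chen, G.; Su, Q., \textit{Nonlinear modulational instability of the Stokes waves in 2D full water waves}. Comm. Math. Phys. \textbf{402} (2023).

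\bibitem{G} Grenier, E., \textit{On the nonlinear instability of Euler and Prandtl equations}. Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem{GS} Guo, Y.; Strauss, W. A., \textit{Instability of periodic BGK equilibria}. Comm. Pure Appl. Math. \textbf{48} (1995), 861--894.

\bibitem{HC} He, B.; Cao, J., \textit{Strong stable and unstable manifolds of deep-water Stokes waves}. arXiv:2612.32145.

\bibitem{HJ} Hur, V. M.; Johnson, M. A., \textit{Modulational instability in the Whitham equation for water waves}. Stud. Appl. Math. \textbf{134} (2015), 120--143.

\bibitem{JLL} Jin, J.; Liao, S.; Lin, Z., \textit{Nonlinear modulational instability of dispersive PDE models}. Arch. Ration. Mech. Anal. \textbf{231} (2019), 1487--1530; arXiv:1704.08618.

\bibitem{J} Johnson, M. A., \textit{Stability of small periodic waves in fractional KdV-type equations}. SIAM J. Math. Anal. \textbf{45} (2013), 3168--3193.

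\bibitem{JNRZ} Johnson, M. A.; Noble, P.; Rodrigues, L. M.; Zumbrun, K., \textit{Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations}. Invent. Math. \textbf{197} (2014), 115--213.

\bibitem{K1} Kato, T., \textit{Quasi-linear equations of evolution, with applications to partial differential equations}. Lecture Notes in Math. 448, Springer, 1975, 25--70.

\bibitem{K2} Kato, T., \textit{Perturbation theory for linear operators}. Springer, 1995.

\bibitem{LZ} Lin, Z.; Zeng, C., \textit{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}. Mem. Amer. Math. Soc. \textbf{275} (2022).

\bibitem{RS} Rodrigues, L. M.; Sun, C., \textit{Nonlinear instability of finite-depth Stokes waves of arbitrary amplitude}. arXiv:2612.48717.

\bibitem{SZ} Shatah, J.; Zeng, C., \textit{Invariant manifolds for capillary waves and a class of quasilinear PDEs}. arXiv:2602.17844.

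\bibitem{S} Smith, C., \textit{Nonlinear instability of periodic traveling waves}. arXiv:1902.10874.

\bibitem{T} Thomas, L. E., \textit{Time dependent approach to scattering from impurities in a crystal}. Comm. Math. Phys. \textbf{33} (1973), 335--343.

\bibitem{Zh} Zhao, J., \textit{Local well-posedness for dispersive equations with bounded data}. arXiv:2409.04706.

\end{thebibliography}
\end{document}
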